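\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introforms}{Theorem \ref{forms}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
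\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Wo}{W_{\mathfrak{o}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\Rost}{\mathrm{Rost}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Ztwo}{{\mathbb{Z}/2}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Zariski local sections over the Witt vector affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14L15; Secondary 11E81, 14M15, 19G38}
\keywords{Witt vector affine Grassmannian, torsors, perfect rings, hermitian $K$-theory, Rost invariant}
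\begin{abstract}
We prove that the Witt vector affine Grassmannian of a reductive group without factors of type $E_8$ is the quotient of the loop group by the positive loop group in the Zariski topology. This answers a question of \v{C}esnavi\v{c}ius for these groups. One ingredient is an injectivity theorem for quadratic forms over the Witt vectors of perfect semilocal rings.
\end{abstract}
\maketitle

\section{Introduction}

Affine Grassmannians are among the basic spaces of geometric representation theory. The affine Grassmannian of a reductive group $G$ is defined as the \'etale sheafification of $R\mapsto G(R(\!(t)\!))/G(R[\![t]\!])$. For split $G$, the big cell shows that the Zariski sheafification gives the same result, see e.g.\ \cite{Fal03}. \v{C}esnavi\v{c}ius \cite[Theorem 12]{Ces} has extended this to reductive groups over arbitrary rings, following earlier work of Bachmann \cite{Bac19} for smooth $R$.

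\medskip

The theory has a $p$-adic counterpart, due to Zhu \cite{Zhu17} and Bhatt-Scholze \cite{BS17}. Let $\fo$ be a complete discrete valuation ring of characteristic $0$ with uniformizer $\pi$, whose residue field $k$ is finite or algebraically closed of characteristic $p$. For a perfect $k$-algebra $R$, the ring of ramified Witt vectors $\Wo(R)$ takes the place of $R[\![t]\!]$. If $G$ is a reductive group scheme over $\fo$, we set
\[
LG(R):=G(\Wo(R)[1/\pi])
\text{ and }
L^+G(R):=G(\Wo(R)).
\]
The Witt vector affine Grassmannian $\Gr_G$ is the \'etale sheafification of $LG/L^+G$. \v{C}esnavi\v{c}ius \cite[Remark 13(2)]{Ces} raises the question whether the Zariski sheafification suffices here as well. Both the big cell and his proof depend on embedding the formal disc into the projective line over $R$, and no such curve is available for $\Wo(R)$.

\medskip

Our main result gives a positive answer for all types except $E_8$, with no condition on $p$ or on the ramification of $\fo$.

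\begin{intromain}
Let $G$ be a reductive group scheme over $\fo$ whose root system has no component of type $E_8$, and let $R$ be a perfect semilocal $k$-algebra. Then every $G$-torsor over $\Wo(R)$ that is trivial over $\Wo(R)[1/\pi]$ is trivial. Equivalently, we have
\[
\Gr_G(R)=LG(R)/L^+G(R).
\]
\end{intromain}

It follows that $LG\to \Gr_G$ has sections Zariski locally, and the same is true for the partial affine flag varieties lying over $\Gr_G$, see Corollaries \ref{zariski} and \ref{flags}. We do not settle the case of $E_8$, see Remark \ref{Eeight}.

\medskip

Let us explain what was known. For groups like $\GL_n$ and $\Sp_{2n}$, all torsors over semilocal rings are trivial. If $R$ is a field, the statement is the Grothendieck-Serre conjecture for a discrete valuation ring. It extends to henselian local $R$ by Hensel's lemma, and to perfections of regular semilocal rings by the work of Fedorov-Panin \cite{FP15} and Panin \cite{Pan20}. \v{C}esnavi\v{c}ius-Youcis \cite[Theorem 3.1]{CY} prove local triviality for the analytic topology on perfectoid pairs. These results hold for all $G$, but they do not produce a section over a Zariski neighborhood of a singular point of a Schubert variety. The difficulty is that a generically trivial torsor over a singular local ring need not be trivial.

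\medskip

For orthogonal and unitary groups, the theorem rests on the following result. If $R$ is a field, it is a part of Springer's theorem on quadratic forms over complete discretely valued fields.

\begin{introforms}
Suppose that $p$ is odd, and let $R$ be a perfect semilocal $k$-algebra. Then two unimodular quadratic spaces over $\Wo(R)$ that are isometric over $\Wo(R)[1/\pi]$ are isometric.
\end{introforms}

To prove this, we regard algebraic $K$-theory as a spectrum with $\Ztwo$-action given by duality. The homotopy fixed point theorem of Berrick-Karoubi-Schlichting-{\O}stv{\ae}r \cite{BKSO} then reduces the claim to a non-equivariant d\'evissage theorem for $\Wo(R)$. The latter follows from cdh descent for perfect schemes, by the method of Kelly-Morrow \cite{KM21} and Antieau-Mathew-Morrow \cite{AMM22}. For exceptional groups, we combine the same d\'evissage theorem with tilting to show that the Rost invariant vanishes. In both cases we then move the torsor from $R$ to a smooth variety on which its invariant still vanishes, and apply \cite{FP15} and \cite{Pan20} there. The division of quasi-split groups into those controlled by quadratic forms and those controlled by the Rost invariant is familiar from local-global principles over fields, see e.g.\ \cite[section 5]{CTPS}.

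\medskip

The article is organized as follows. Section \ref{sec2} establishes descent and d\'evissage for the $K$-theory of $\pi$-torsion complexes. Section \ref{sec3} contains the two injectivity results that we need, for quadratic forms and for \'etale cohomology. In section \ref{sec4} we treat simply connected simple groups, and in section \ref{sec5} we pass to reductive groups. The required facts about classifying varieties and the Rost invariant are collected in Appendix \ref{secA}.

\section{\texorpdfstring{$K$}{K}-theory of Witt vectors of perfect rings}
\label{sec2}

We keep the notation $\fo$, $\pi$, and $k$ from the introduction, and write $F$ for the fraction field of $\fo$. For a perfect $k$-algebra $R$, we set
\[
\Wo(R):=W(R)\otimes_{W(k)}\fo.
\]
This ring is $\pi$-adically complete and $\pi$-torsion free, and we have $\Wo(R)/\pi\cong R$. In particular, it is semilocal if $R$ is, and every $R$-point of a smooth affine $\Wo(R)$-scheme lifts to a $\Wo(R)$-point. Hence a torsor under a smooth affine group scheme over $\Wo(R)$ is trivial as soon as it is trivial over $R$. We will use this frequently.

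We write $\bK$ for nonconnective and $K$ for connective algebraic $K$-theory. In this section, all functors between categories of complexes are derived.

\subsection{Torsion complexes}

\begin{df}
For a perfect $k$-algebra $R$, let $\cT(R)$ denote the stable $\infty$-category of perfect complexes $M$ of $\Wo(R)$-modules with $M[1/\pi]\simeq 0$. Restriction of scalars defines a functor
\[
\iota_*\colon \Perf(R)\to \cT(R).
\]
\end{df}

Recall that $\cT(R)$ is the category of compact objects in the category of all $\pi$-torsion complexes, and that it is generated by $R$ as a thick subcategory.

\begin{lem}
\label{continuity}
The functor $R\mapsto \cT(R)$ preserves filtered colimits.
\end{lem}
\begin{proof}
Base change preserves the generator $R$. Its endomorphism spectrum is the fiber of $\pi=0\colon R\to R$, which commutes with filtered colimits in $R$.
\end{proof}

\begin{df}
A \emph{perfect variety} is the perfection of a separated $k$-scheme of finite type. For a perfect variety $X$, let $\cW_X$ be the Zariski sheaf of rings with value $\Wo(R)$ on an affine open subscheme $\Spec(R)$. We have a morphism of ringed spaces
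\[
\iota\colon (X,\cO_X)\to (X,\cW_X).
\]
Let $\cD(X)$ be the full subcategory of the derived $\infty$-category of $\cW_X$-modules spanned by those $M$ for which $M[1/\pi]\simeq 0$ and $\iota^*M\in \Dqc(X)$.
\end{df}

\begin{lem}
\label{torsion}
Let $f\colon Y\to X$ be a morphism of perfect varieties.
\begin{enumerate}
\item[\textup{(1)}] The functor $\iota^*\colon \cD(X)\to \Dqc(X)$ is conservative.
\item[\textup{(2)}] There is an adjoint pair $f^*:\cD(X)\rightleftarrows \cD(Y):f_*$, and both functors commute with $\iota^*$.
\item[\textup{(3)}] The functor $\iota_*$ sends $\Dqc(X)$ into $\cD(X)$ and commutes with $f^*$.
\item[\textup{(4)}] The objects $\iota_*P$ for $P\in \Perf(X)$ compactly generate $\cD(X)$.
\item[\textup{(5)}] If $X=\Spec(R)$, then the category of compact objects $\cD(X)^\omega$ is naturally equivalent to $\cT(R)$, compatibly with $\iota_*$.
\end{enumerate}
\end{lem}
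\begin{proof}
The complex $\iota_*\iota^*M$ is the cofiber of $\pi\colon M\to M$. If it vanishes, then $M\simeq M[1/\pi]\simeq 0$. This shows (1).

The claims about $f^*$ in (2) are clear. The functor $f_*$ commutes with taking the cofiber of $\pi$, and hence with $\iota^*$. It preserves colimits since the underlying spaces are noetherian of finite dimension. Hence it sends $\cD(Y)$ into $\cD(X)$.

For $N\in \Dqc(X)$, the cohomology sheaves of $\iota_*N$ are killed by $\pi$, and those of $\iota^*\iota_*N$ are extensions of cohomology sheaves of $N$. This shows the first claim in (3). The second follows from the equivalence $\cW_Y\otimes_{f^{-1}\cW_X}f^{-1}\cO_X\simeq \cO_Y$, which holds because $\pi$ is a nonzerodivisor in $\cW_X$ and $\cW_Y$.

The right adjoint of $\iota_*$ is $\mathcal{H}om_{\cW_X}(\cO_X,-)\simeq \iota^*[-1]$. It preserves colimits, and it is conservative on $\cD(X)$ by (1). Since $\Perf(X)$ compactly generates $\Dqc(X)$, we obtain (4).

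For (5), consider the functor $\cW_X\otimes_{\Wo(R)}(-)$ from $\pi$-torsion complexes to $\cD(X)$. It preserves colimits and sends the compact generator $R$ to the compact generator $\cO_X$. It induces an equivalence on the endomorphism spectra of these objects since $R\Gamma(X,\cO_X)\simeq R$. Hence it is an equivalence.
\end{proof}

\subsection{Descent and d\'evissage}

The purpose of this subsection is to prove Theorem \ref{devissage}. For perfections of regular rings, this goes back to \cite[section 5]{BS17}. The descent argument below is that of \cite[section 4]{KM21} and \cite{AMM22}. We claim no originality for it, and give the details because we need ramified coefficients.

By Lemma \ref{torsion}(3),(4), the functors $f^*$ preserve compact objects, and we obtain a map of presheaves of spectra on perfect varieties
\begin{equation}
\label{push}
\iota_*\colon \bK(X)\to \bK(\cD(X)^\omega).
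\end{equation}

\begin{prop}
\label{descent}
Let
\[
\begin{tikzcd}
Z'\ar[r,"j"]\ar[d]&X'\ar[d]
\\
Z\ar[r]&X
\end{tikzcd}
\]
be the perfection of a Nisnevich distinguished square or of an abstract blow-up square, where the horizontal morphisms are open resp.\ closed immersions. Then both sides of \eqref{push} send this square to a cartesian square.
\end{prop}
\begin{proof}
By \cite[Theorem 18]{Tam18}, $\bK$ sends a square of small stable $\infty$-categories to a cartesian square if the square of ind-completions is cartesian and one of the two functors to its last vertex has a fully faithful right adjoint.

These conditions hold for $\Dqc$. Indeed, the functor
\begin{equation}
\label{square}
\Dqc(X)\to \Dqc(X')\times_{\Dqc(Z')}\Dqc(Z)
\end{equation}
is an equivalence by Nisnevich descent resp.\ by $h$-descent for perfect schemes \cite[Theorems 2.9, 11.2]{BS17}. The counit $j^*j_*\to \mathrm{id}$ is an equivalence. For a closed immersion, this follows from the Tor-independence of perfect rings \cite[Lemma 3.16]{BS17}.

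Now consider the analog of \eqref{square} for $\cD$. Its right adjoint is the fiber product of the three pushforwards to $X$. By Lemma \ref{torsion}(2), $\iota^*$ sends the unit and counit of this adjunction to those for \eqref{square}. Hence they are equivalences by Lemma \ref{torsion}(1). The same argument applies to the counit $j^*j_*\to \mathrm{id}$ on $\cD(Z')$.
\end{proof}

\begin{thm}
\label{devissage}
For every perfect $k$-algebra $R$, the map
\[
\iota_*\colon \bK(R)\to \bK(\cT(R))
\]
is an equivalence.
\end{thm}
\begin{proof}
If $t$ is a nonzerodivisor in a ring $A$ and $A/t$ is a valuation ring, then $\bK(A/t)$ is the fiber of $\bK(A)\to \bK(A[1/t])$ by \cite[Propositions 2.1, 2.6]{AMM22}. This proves the claim if $R$ is a valuation ring.

For a separated $k$-scheme $X_0$ of finite type, let $\Phi(X_0)$ be the cofiber of \eqref{push} for the perfection of $X_0$. By Proposition \ref{descent} and \cite{Voe10a}, \cite{Voe10b}, the presheaf $\Phi$ satisfies cdh hyperdescent. Henselian valuation rings form a conservative family of points for the cdh topology \cite{GK15}. By Lemmas \ref{continuity} and \ref{torsion}(5), the stalk of $\Phi$ at such a ring $V$ is the cofiber of $\bK(V_\perf)\to \bK(\cT(V_\perf))$. This vanishes because $V_\perf$ is a valuation ring. Hence $\Phi\simeq 0$, which is the claim for perfections of finitely generated $k$-algebras. Lemma \ref{continuity} gives the general case.
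\end{proof}

\begin{cor}
\label{elementary}
Let $R$ be a perfect semilocal $k$-algebra. Then every element of $\SL_N(\Wo(R)[1/\pi])$ becomes a product of elementary matrices in $\SL_M(\Wo(R)[1/\pi])$ for $M\gg 0$.
\end{cor}
\begin{proof}
We may assume that $\Spec(R)$ is connected, so that $K_0(R)\cong \Z$. The localization theorem \cite[Theorem 7.4]{TT90} and Theorem \ref{devissage} give an exact sequence
\[
K_1(\Wo(R))\to K_1(\Wo(R)[1/\pi])\to \Z,
\]
in which the unit $\pi$ maps to a generator. The first group is $\Wo(R)^\times$ since $\Wo(R)$ is semilocal. Hence the middle group is generated by units, and the determinant is injective on it.
\end{proof}

\section{Injectivity properties of Witt vectors}
\label{sec3}

\subsection{Quadratic forms}

In this subsection, we assume that $p$ is odd. We do not distinguish between quadratic and symmetric bilinear forms. To avoid confusion with Witt vectors, we write $\Witt^n$ for Balmer's triangular Witt groups \cite{Bal00}.

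Let $\cA$ be a dg category with weak equivalences and duality in which $2$ is invertible. Let $K^{[n]}(\cA)$ denote the spectrum $K(\cA)$ with the $\Ztwo$-action given by the $n$th shifted duality. According to \cite[Proposition 7.2, Theorem 7.6]{Sch17}, there is a homomorphism
\[
\Xi\colon \Witt^n(\cA)\to \pi_0\big(K^{[n]}(\cA)^{t\Ztwo}\big)
\]
to the homotopy of the Tate construction, which is natural for duality preserving functors. We apply this to bounded complexes of finitely generated projective modules, with or without support conditions.

\begin{thm}[{\cite[Theorem 2.4, Corollary 2.5]{BKSO}}]
\label{limit}
Let $R_0$ be a noetherian ring of finite Krull dimension in which $2$ is invertible. Suppose that the residue fields of $R_0$ are not formally real and have bounded virtual $2$-cohomological dimension. Then
\[
\Xi\colon \Witt^0(R_0)\to \pi_0\big(K^{[0]}(R_0)^{t\Ztwo}\big)
\]
is an isomorphism.
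\end{thm}

No regularity is assumed here. In particular, the theorem applies to every $k$-algebra essentially of finite type. Recall also that an equivariant map which is an equivalence modulo $2$ induces an equivalence on Tate constructions, since $2$ acts invertibly on its cofiber.

\begin{const}
Let $R$ be a perfect $k$-algebra. Let $\Kos$ be the cone of the symmetric morphism $\pi\colon \Wo(R)\to \Wo(R)$. It is an object of $\cT(R)$, and it carries a nondegenerate symmetric form for the first shifted duality. Hence we obtain a duality preserving functor
\[
\tau:=(-)\otimes \Kos\colon \Perf(\Wo(R))\to \cT(R),
\]
where the source has the usual duality and the target has the first shifted duality. This is natural in $R$.
\end{const}

\begin{lem}
\label{tate}
For every perfect $k$-algebra $R$, the induced map
\[
\tau\colon K^{[0]}(\Wo(R))^{t\Ztwo}\to K^{[1]}(\cT(R))^{t\Ztwo}
\]
is an equivalence.
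\end{lem}
\begin{proof}
After forgetting the actions, $\tau$ induces the composite
\[
K(\Wo(R))\to K(R)\xrightarrow{\iota_*}K(\cT(R)).
\]
The first map is an equivalence modulo $2$ by Gabber's rigidity theorem for henselian pairs \cite[Theorem 1]{Gab92}. The second map is an equivalence by Theorem \ref{devissage}.
\end{proof}

\begin{thm}
\label{forms}
Suppose that $p$ is odd, and let $R$ be a perfect semilocal $k$-algebra. Then two unimodular quadratic spaces over $\Wo(R)$ that are isometric over $\Wo(R)[1/\pi]$ are isometric.
\end{thm}
\begin{proof}
We may assume that $\Spec(R)$ is connected. Let $V$ and $V'$ be the two spaces. They have the same rank, and they are diagonalizable because $\Wo(R)$ is semilocal. Every element of $1+\pi\Wo(R)$ is a square, so we can write
\[
V=\langle [u_1],\ldots,[u_d]\rangle
\text{ and }
V'=\langle [u_1'],\ldots,[u_d']\rangle
\]
with Teichm\"uller lifts of units $u_i,u_i'\in R^\times$.

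The Verdier quotient $\Perf(\Wo(R))/\cT(R)$ is a full subcategory of $\Perf(\Wo(R)[1/\pi])$. Hence the scaled forms $\pi V$ and $\pi V'$ define isometric nondegenerate spaces in this quotient. The boundary homomorphism
\[
\Witt^0(\Perf(\Wo(R))/\cT(R))\to \Witt^1(\cT(R))
\]
of \cite{Bal00} sends the class of a symmetric morphism to the class of its cone. The cones of $\pi V$ and $\pi V'$ are $\tau(V)$ and $\tau(V')$. Hence we have
\begin{equation}
\label{residue}
[\tau(V)]=[\tau(V')]\text{ in }\Witt^1(\cT(R)).
\end{equation}

Take a finitely generated $k$-subalgebra of $R$ containing all $u_i$ and $u_i'$, and invert those of its elements that are units in $R$. We obtain a semilocal subring $R_0\subset R$ essentially of finite type over $k$. Let $R_1\subset R$ be its perfection. The ring $R$ is the filtered union of such rings $R_1$, and $V$ and $V'$ are defined over $\Wo(R_1)$. Witt groups commute with filtered colimits. By Lemma \ref{continuity}, we can therefore choose $R_0$ such that \eqref{residue} holds in $\Witt^1(\cT(R_1))$.

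Lemma \ref{tate} and the naturality of $\Xi$ now give $\Xi(V)=\Xi(V')$ in $\pi_0(K^{[0]}(\Wo(R_1))^{t\Ztwo})$. Consider the equivariant maps
\[
K^{[0]}(\Wo(R_1))\to K^{[0]}(R_1)\leftarrow K^{[0]}(R_0).
\]
The second one is an equivalence after inverting $p$ by \cite[Lemma 4.1]{KM21}, and hence on Tate constructions. It follows that the spaces
\[
V_0:=\langle u_1,\ldots,u_d\rangle
\text{ and }
V_0':=\langle u_1',\ldots,u_d'\rangle
\]
over $R_0$ have the same image under $\Xi$. By Theorem \ref{limit}, they have the same class in $\Witt^0(R_0)$, which is the classical Witt group. Witt cancellation over semilocal rings \cite[Chapter III]{Bae78} shows that $V_0$ and $V_0'$ are isometric. Hence the smooth affine scheme of isometries from $V$ to $V'$ has an $R$-point, and this point lifts to $\Wo(R)$.
\end{proof}

\subsection{\'Etale cohomology}

From now on, $p$ is arbitrary again. Cohomology of schemes is \'etale cohomology unless stated otherwise. We will use Gabber's affine base change theorem \cite[Theorem 1]{Gab94}, which says that for a henselian pair $(A,I)$, restriction to $A/I$ preserves the cohomology of torsion sheaves.

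\begin{prop}
\label{etale}
Let $R$ be a perfect $k$-algebra, and set $\Lambda:=\Z/n$ for an integer $n$ prime to $p$. Then the homomorphism
\[
H^q(\Wo(R),\Lambda)\to H^q(\Wo(R)[1/\pi],\Lambda)
\]
is injective for every integer $q$.
\end{prop}
\begin{proof}
Let $A$ be the $\pi$-adic completion of $\Wo(R)\otimes_\fo \fo[\pi^{1/p^\infty}]$. It is $\pi$-torsion free, and we have $A/\pi\cong R[t^{1/p^\infty}]/t$. Hence $A$ is perfectoid by \cite[Lemma 3.10]{BMS18}, and its tilt $A^\flat$ is the $t$-adic completion of $R[t^{1/p^\infty}]$. Let $D$ be the henselization of $R[t^{1/p^\infty}]$ along $t$. Omitting the coefficients, we have a commutative diagram
\[
\begin{tikzcd}[column sep=small]
H^q(\Wo(R))\ar[r,"\cong"]\ar[d]&
H^q(A)\ar[r,"\cong"]\ar[d]&
H^q(A^\flat)\ar[d]&
H^q(D)\ar[l,"\cong"']\ar[d]
\\
H^q(\Wo(R)[1/\pi])\ar[r]&
H^q(A[1/\pi])\ar[r,"\cong"]&
H^q(A^\flat[1/t])&
H^q(D[1/t]).\ar[l,"\cong"']
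\end{tikzcd}
\]
The upper left isomorphism comes from affine base change, as both groups are $H^q(R)$. The middle isomorphisms are the tilting isomorphisms for constant torsion coefficients \cite[Theorem 2.2.7]{CS24}, which are compatible with restriction to open subschemes containing the generic fiber. The right isomorphisms are the Fujiwara-Gabber theorem on the invariance under completion \cite[Theorem 6.11]{BM21}.

It remains to show that the right vertical map is injective. Let $i$ be the zero section of $\A^1_R$, and let $j$ be its open complement. By affine base change and invariance under universal homeomorphisms, the map in question is obtained by applying $H^q(R,-)$ to $\Lambda\to i^*Rj_*\Lambda$. The cofiber of the latter is $\Lambda(-1)[-1]$ by relative purity \cite[Expos\'e XVI, section 3]{SGA4}. The Kummer class of $t$ splits this cofiber sequence, which finishes the proof.
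\end{proof}

\section{Torsors under simply connected groups}
\label{sec4}

Every reductive group scheme over $\fo$ is quasi-split, by Lang's theorem and Hensel's lemma. \emph{Throughout this section, $G$ is a simply connected and absolutely almost simple group scheme over $\fo$.} We fix a classifying variety $X=S/G$ as in Construction \ref{classifying}. This is a smooth affine $\fo$-scheme with a $G$-torsor $\cP$, and every $G$-torsor over a semilocal $\fo$-algebra is the pullback $\cP_x$ along some point $x$ of $X$.

\subsection{Reduction to perfect fields}

\begin{lem}
\label{fields}
Let $\kappa$ be a perfect field over $k$, and let $\cE$ be a $G$-torsor over $\Wo(\kappa)$.
\begin{enumerate}
\item[\textup{(1)}] If $\cE$ is trivial over $\Wo(\kappa)[1/\pi]$, then $\cE$ is trivial.
\item[\textup{(2)}] There is a finite extension $\kappa'/\kappa$ of degree prime to $p$ such that $\cE$ is trivial over $\Wo(\kappa')$.
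\end{enumerate}
\end{lem}
\begin{proof}
Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup. In (1), the valuative criterion applied to the projective scheme $\cE/B$ shows that $\cE$ comes from a $B$-torsor, and hence from a $T$-torsor. Since $G$ is simply connected, $T$ is a Weil restriction of $\Gm$ along a finite \'etale cover \cite[Expos\'e XXIV, Proposition 3.13]{SGA3}. Hence $T$-torsors over local rings are trivial.

For (2), consider the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group of $\kappa$. It is perfect, and it has cohomological dimension at most $1$ because its characteristic is $p$. By Steinberg's theorem \cite[section III.2.3]{Ser97}, $\cE$ is trivial over this field, and hence over a finite subextension $\kappa'$. The trivialization lifts to $\Wo(\kappa')$.
\end{proof}

\begin{df}
\label{splitting}
Let $Y\to X_k$ be a smooth morphism with $Y$ affine. For a perfect $k$-algebra $R$, we say that $x\in X(\Wo(R))$ \emph{lies below $Y$} if its image in $X_k(R)$ lifts to $Y(R)$. We say that $Y$ is \emph{splitting} if for every perfect field $\kappa$ over $k$ and every $z\in X(\Wo(\kappa))$ lying below $Y$, the torsor $\cP_z$ is trivial over $\Wo(\kappa)[1/\pi]$.
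\end{df}

\begin{prop}
\label{criterion}
Let $R$ be a perfect semilocal $k$-algebra. If $x\in X(\Wo(R))$ lies below a splitting $Y$, then $\cP_x$ is trivial.
\end{prop}
\begin{proof}
Let $\kappa$ be the perfection of the function field of a component of $Y$. The induced $\kappa$-point of $X$ lifts to $\Wo(\kappa)$, so $\cP$ is trivial over $\kappa$ by Lemma \ref{fields}(1). Hence for $e\gg 0$, the pullback of $\cP$ to
\[
Y_e:=\Spec(\cO(Y)^{1/p^e})
\]
is trivial at all generic points. As a scheme, $Y_e$ is isomorphic to $Y$, so it is regular.

Since $R$ is perfect, the given $R$-point of $Y$ lifts to $Y_e$. It factors through the semilocal ring of $Y_e$ at the images of the closed points of $\Spec(R)$. By \cite{FP15} and \cite{Pan20}, a generically trivial torsor under a reductive group scheme over a regular semilocal ring containing a field is trivial. Hence $\cP_x$ is trivial over $R$, and therefore over $\Wo(R)$.
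\end{proof}

\subsection{Classical groups}

If $G$ is of type $A$, $B$, $C$, or non-trialitarian $D$, then it is one of the groups $\SL_N$, $\Sp_{2N}$, $\Spin(Q)$, and $\SU(h)$. Here $Q$ is a quadratic form over $\fo$, and $h$ is a unimodular hermitian form over the unramified quadratic extension of $\fo$. In the last case, we set $Q(v):=h(v,v)$. In the last two cases we thus have a homomorphism $G\to \mathrm{O}(Q)$. The form $Q$ is nondegenerate over $F$, and it is unimodular if $p$ is odd. For a $G$-torsor $\cE$, let $Q_\cE$ denote the twist of $Q$ by $\cE$.

The following is well known.

\begin{lem}
\label{kernel}
Suppose that $G$ is $\Spin(Q)$ or $\SU(h)$, and let $\cE$ be a $G$-torsor over a field $F'$ containing $F$. If $Q_\cE$ is isometric to $Q$, then $\cE$ is trivial.
\end{lem}
\begin{proof}
Suppose $G=\Spin(Q)$. The determinant $\mathrm{O}(Q)(F')\to \{\pm 1\}$ is surjective, so the induced $\SO(Q)$-torsor is trivial. Hence $\cE$ comes from the central subgroup $\mu_2$. This is contained in the torus $T$ from the proof of Lemma \ref{fields}, and $H^1(F',T)$ vanishes.

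Suppose $G=\SU(h)$. If the quadratic extension splits over $F'$, then $G_{F'}$ is a special linear group. Otherwise, Jacobson's theorem \cite[Theorem 10.1.1]{Scha85} says that a hermitian form is determined by its quadratic form, so the induced $\mathrm{U}(h)$-torsor is trivial. Since $h$ is diagonalizable, the determinant maps $\mathrm{U}(h)(F')$ onto the elements of norm $1$. Hence $\cE$ is trivial.
\end{proof}

\begin{prop}
\label{classical}
Suppose that $G$ is of type $A$, $B$, $C$, or non-trialitarian $D$, and let $R$ be a perfect semilocal $k$-algebra. Then every $G$-torsor over $\Wo(R)$ that is trivial over $\Wo(R)[1/\pi]$ is trivial.
\end{prop}
\begin{proof}
All torsors under $\SL_N$ and $\Sp_{2N}$ over semilocal rings are trivial, so we may assume that $G$ is $\Spin(Q)$ or $\SU(h)$. Write the torsor as $\cP_x$. By Proposition \ref{criterion}, it suffices to find a splitting $Y$ below which $x$ lies.

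If $p=2$, we take $Y:=X_k$. Let $z\in X(\Wo(\kappa))$ be as in Definition \ref{splitting}, and set $F':=\Wo(\kappa)[1/\pi]$. By Lemma \ref{fields}(2), the forms $Q_{\cP_z}$ and $Q$ become isometric over an extension of $F'$ of odd degree. They are then isometric over $F'$ by Springer's theorem on odd degree extensions \cite[section 2.5]{Scha85}. Lemma \ref{kernel} shows that $Y$ is splitting.

If $p$ is odd, we take for $Y$ the scheme of isometries from $Q_\cP$ to $Q$ over $X_k$. This is an $\mathrm{O}(Q)$-torsor, so it is smooth and affine. If $z$ lies below $Y$, then $Q_{\cP_z}$ and $Q$ are isometric over $\kappa$, and hence over $\Wo(\kappa)$. Thus $Y$ is splitting by Lemma \ref{kernel}. The forms $Q_{\cP_x}$ and $Q$ are isometric over $\Wo(R)[1/\pi]$ by assumption. Hence $x$ lies below $Y$ by Theorem \ref{forms}.
\end{proof}

\subsection{Exceptional groups}

In this subsection, $G$ is of type $G_2$, $F_4$, $E_6$, $E_7$, or trialitarian $D_4$. Let $n$ be the largest divisor of $12$ that is prime to $p$, and set $\Lambda:=\Z/n$. Proposition \ref{universal} provides a class $r\in H^3(X,\Lambda)$ whose values at fields over $F$ are the prime-to-$p$ parts of the Rost invariants of $\cP$.

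\begin{prop}
\label{vanishing}
Let $R$ be a perfect semilocal $k$-algebra, and suppose $x\in X(\Wo(R))$. If $\cP_x$ is trivial over $\Wo(R)[1/\pi]$, then $x^*r=0$ in $H^3(\Wo(R),\Lambda)$.
\end{prop}
\begin{proof}
We set $C:=\Wo(R)[1/\pi]$. By Proposition \ref{etale}, it suffices to show that $x^*r$ vanishes in $H^3(C,\Lambda)$. A trivialization of $\cP_x$ over $C$ is a lift $g\in S(C)$ of $x$. Let $s\in H^3(S_F,\Lambda)$ be the pullback of $r$. We need to show $g^*s=0$. Note that $s$ vanishes at $1\in S(F)$, since the trivial torsor has trivial Rost invariant.

Recall that $S=\prod_{i=1}^m\SL_{N_i}$. By Corollary \ref{elementary}, there is an integer $M$ such that each component of $g$ is a product of elementary matrices in $\SL_M(C)$. We multiply the off-diagonal entries of these elementary matrices by a variable $u$, and obtain
\[
g(u)\in (\SL_M)^m(C[u])
\text{ with }
g(0)=1
\text{ and }
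g(1)=g.
\]
By Proposition \ref{lowdegree}(2), $s$ is the restriction of a class $s'$ on $(\SL_M)^m_F$. Since $n$ is invertible in $C$, we have $H^3(C,\Lambda)\cong H^3(C[u],\Lambda)$. Hence $g(u)^*s'$ has the same value at $u=0$ and $u=1$, which gives $g^*s=1^*s=0$.
\end{proof}

The next proof uses a henselian surjection from an ind-smooth ring. This device is known as Hoobler's trick, see \cite{Hoo06}.

\begin{prop}
\label{exceptional}
Let $R$ be a perfect semilocal $k$-algebra. Then every $G$-torsor over $\Wo(R)$ that is trivial over $\Wo(R)[1/\pi]$ is trivial.
\end{prop}
\begin{proof}
Write the torsor as $\cP_x$. The reduction of $x$ makes $R$ an $\cO(X_k)$-algebra. Write $R$ as a quotient of a polynomial algebra over $\cO(X_k)$, possibly in infinitely many variables, and let $A$ be the henselization of the latter along the kernel. Affine base change gives $H^3(A,\Lambda)\cong H^3(R,\Lambda)$, so $r$ vanishes over $A$ by Proposition \ref{vanishing}. The ring $A$ is a filtered colimit of smooth $\cO(X_k)$-algebras. Hence there is a smooth morphism $Y\to X_k$ with $Y$ affine such that $r|_Y=0$ and $x$ lies below $Y$.

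By Proposition \ref{criterion}, it remains to check that $Y$ is splitting. Suppose that $z\in X(\Wo(\kappa))$ lies below $Y$, and set $F':=\Wo(\kappa)[1/\pi]$. Then $z^*r$ is zero in $H^3(\Wo(\kappa),\Lambda)\cong H^3(\kappa,\Lambda)$. Hence the Rost invariant of $\cP_z$ over $F'$ is $p$-primary. On the other hand, Lemma \ref{fields}(2) and restriction-corestriction show that it is killed by an integer prime to $p$. It follows that it vanishes, and $\cP_z$ is trivial over $F'$ by Theorem \ref{rost}(3).
\end{proof}

\section{Properties of the Witt vector affine Grassmannian}
\label{sec5}

In this section, $G$ is a reductive group scheme over $\fo$, with a maximal torus $T$ contained in a Borel subgroup. Let $\Gsc$ denote the simply connected cover of the derived group of $G$.

\subsection{Connected components}

We first recall some facts from \cite[sections 1.1, 1.4]{Zhu17} and \cite[section 9]{BS17}. For a perfect $k$-algebra $R$, the set $\Gr_G(R)$ consists of the isomorphism classes of $G$-torsors $\cE$ over $\Wo(R)$ together with a trivialization over $\Wo(R)[1/\pi]$. The group $LG(R)$ acts by changing the trivialization, and $LG(R)/L^+G(R)$ is the subset where $\cE$ is trivial. The functor $\Gr_G$ is an increasing union of perfections of projective $k$-schemes along closed immersions.

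Let $\pi_1(G)$ be the quotient of the geometric cocharacter lattice $X_*(T)$ by the coroot lattice. For an algebraically closed field $\Omega$ over $k$, we have the Kottwitz homomorphism
\[
c\colon LG(\Omega)\to \pi_1(G).
\]
It is trivial on $L^+G(\Omega)$ and on the image of $L\Gsc(\Omega)$, and it sends $\lambda(\pi)$ to the class of $\lambda$ for $\lambda\in X_*(T)$. It induces a Galois equivariant bijection from the set of geometric connected components of $\Gr_G$ to $\pi_1(G)$. Let $\Gr_G^0$ denote the component of the base point.

The following two lemmas are standard.

\begin{lem}
\label{neutral}
For every perfect $k$-algebra $R$, the map $\Gr_{\Gsc}(R)\to \Gr_G^0(R)$ is surjective.
\end{lem}
\begin{proof}
Let $\Omega$ be an algebraically closed field over $k$. By the Bruhat decomposition, $LG(\Omega)$ is the product of the image of $L\Gsc(\Omega)$ and $LT(\Omega)$. Hence $L\Gsc(\Omega)$ acts transitively on $\Gr_G^0(\Omega)$. The stabilizer of the base point is $L^+\Gsc(\Omega)$ because $\Gsc\to G$ is finite. Thus $\Gr_{\Gsc}\to \Gr_G^0$ is bijective on geometric points.

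An $R$-point of $\Gr_G^0$ factors through a closed subscheme $Z$ that is the perfection of a projective scheme. Choose such a closed subscheme $Z'$ of $\Gr_{\Gsc}$ whose image contains the finitely many generic points of $Z$. The image is closed, so it contains $Z$. Then $Z'\times_{\Gr_G}Z\to Z$ is a universal homeomorphism of perfect schemes, and hence an isomorphism by \cite[Lemma 3.8]{BS17}.
\end{proof}

\begin{lem}
\label{reduction}
Let $R$ be a perfect $k$-algebra with connected spectrum, and let $\cE$ be a $G$-torsor over $\Wo(R)$ that is trivial over $\Wo(R)[1/\pi]$. Then $\cE$ is induced by a $\Gsc$-torsor with the same property.
\end{lem}
\begin{proof}
Choose a trivialization to obtain $y\in \Gr_G(R)$. Its image in the \'etale $k$-scheme of connected components of $\Gr_G$ factors through a single point, whose residue field is a finite extension $k'\subset R$ of $k$. Replacing $\fo$ by $\Wo(k')$ does not change $\Wo(R)$. Hence we may assume that $y$ lies in the component given by a Galois invariant element of $\pi_1(G)$.

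The Galois group permutes the simple coroots, so the first cohomology of the coroot lattice vanishes. It follows that this element lifts to a cocharacter $\lambda$ of $T$ defined over $\fo$. The point $\lambda(\pi)^{-1}y$ lies in $\Gr_G^0(R)$, and its underlying torsor is still $\cE$. Now apply Lemma \ref{neutral}.
\end{proof}

\subsection{Zariski local sections}

\begin{thm}
\label{main}
Let $G$ be a reductive group scheme over $\fo$ whose root system has no component of type $E_8$, and let $R$ be a perfect semilocal $k$-algebra. Then every $G$-torsor over $\Wo(R)$ that is trivial over $\Wo(R)[1/\pi]$ is trivial. Equivalently, we have
\[
\Gr_G(R)=LG(R)/L^+G(R).
\]
\end{thm}
\begin{proof}
The scheme $\Spec(R)$ has finitely many connected components, which we can treat separately. By Lemma \ref{reduction}, we may then assume that $G$ is simply connected. According to \cite[Expos\'e XXIV, Proposition 5.10]{SGA3}, $G$ is a product of Weil restrictions of simply connected absolutely almost simple groups $G_i$ along finite unramified extensions $\fo_i/\fo$. Let $k_i$ be the residue field of $\fo_i$. The ring $R\otimes_k k_i$ is perfect and semilocal, and we have
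\[
\Wo(R)\otimes_\fo \fo_i\cong W_{\fo_i}(R\otimes_k k_i).
\]
By Shapiro's lemma \cite[Expos\'e XXIV, Proposition 8.4]{SGA3}, it suffices to prove the claim for each $G_i$ over this ring. This is done in Propositions \ref{classical} and \ref{exceptional}.
\end{proof}

\begin{cor}
\label{zariski}
For $G$ as in Theorem \ref{main}, $\Gr_G$ is the Zariski sheafification of the presheaf $LG/L^+G$ on perfect $k$-algebras. In particular, the $L^+G$-torsor $LG\to \Gr_G$ is Zariski locally trivial over every Schubert variety.
\end{cor}
\begin{proof}
Let $\cE$ be the torsor underlying a point of $\Gr_G(R)$, and let $\mathfrak{p}$ be a prime ideal of $R$. By Theorem \ref{main}, $\cE$ is trivial over $\Wo(R_\mathfrak{p})$, and hence over $R_\mathfrak{p}$. Since $\cE$ is finitely presented, it is trivial over $R[1/f]$ for some $f\notin \mathfrak{p}$. The trivialization lifts to $\Wo(R[1/f])$.
\end{proof}

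For a parabolic subgroup $P\subset G_k$, let $L^+_PG\subset L^+G$ be the preimage of $P$. The \'etale sheafification $\Fl_P$ of $LG/L^+_PG$ is the associated partial affine flag variety. The next statement is the analog of \cite[Remark 13(1)]{Ces}.

\begin{cor}
\label{flags}
For $G$ as in Theorem \ref{main}, $\Fl_P$ is the Zariski sheafification of the presheaf $LG/L^+_PG$.
\end{cor}
\begin{proof}
We need to show that every point of $\Fl_P$ lifts to $LG$ Zariski locally. By Corollary \ref{zariski}, we can locally translate it into the fiber of $\Fl_P\to \Gr_G$ over the base point, which is the perfection of $G_k/P$. The morphism $G_k\to G_k/P$ has sections Zariski locally, and $L^+G(R)\to G(R)$ is surjective for all perfect $R$.
\end{proof}

\begin{rmk}
\label{Eeight}
The reductions in the proof of Theorem \ref{main} apply to every $G$. Hence the question for all reductive groups over $\fo$ is now reduced to the split group of type $E_8$. Our method does not cover this group, because its Rost invariant has a nontrivial kernel over some fields. We also do not know whether $\Gr_G(R)=LG(R)/L^+G(R)$ holds for perfect rings $R$ that are not semilocal. For power series and quasi-split groups, this is proved in \cite{Ces}.
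\end{rmk}

\appendix

\section{Classifying varieties and the Rost invariant}
\label{secA}

In this appendix, $G$ is a simply connected and absolutely almost simple group scheme over $\fo$. We realize the prime-to-$p$ part of the Rost invariant by an \'etale cohomology class on a smooth $\fo$-scheme. Over the field $F$, we follow Merkurjev's description of invariants as unramified classes in \cite[Part II]{GMS03}.

\subsection{Classifying varieties}

\begin{const}
\label{classifying}
Since $G_F$ is quasi-split, its representation ring is the ring of invariants of the representation ring of $G_{\overline{F}}$ under a finite Galois group. Hence it is finitely generated. Every representation of $G_F$ contains a $G$-stable $\fo$-lattice. We can therefore choose homomorphisms
\[
\rho_i\colon G\to \SL_{N_i}
\]
with $N_i\geq 2$ for $1\leq i\leq m$, which generate this ring and one of which is a closed immersion. We set
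\[
S:=\prod_{i=1}^m \SL_{N_i}
\text{ and }
X:=S/G.
\]
Then $X$ is a smooth affine $\fo$-scheme, see \cite[Theorem 9.4.1]{Alp14}. Let $\cP$ denote the $G$-torsor $S\to X$. All $S$-torsors over semilocal rings are trivial. Hence every $G$-torsor over a semilocal $\fo$-algebra $A$ is isomorphic to $\cP_x$ for some $x\in X(A)$.
\end{const}

\begin{prop}
\label{chow}
We have $\mathrm{CH}^2(X_F)=0$.
\end{prop}
\begin{proof}
The group $S':=\prod_i\GL_{N_i,F}$ is a $G_F$-stable open subscheme of a linear representation of $G_F$. By homotopy invariance and localization in equivariant $K$-theory \cite{Tho87}, the representation ring of $G_F$ surjects onto $K_0(S'/G_F)$. Each $\rho_i$ extends to $S'$, so its associated vector bundle is trivial. Hence $K_0(S'/G_F)\cong \Z$. Since $S'/G_F\cong \Gm^m\times X_F$, we also have $K_0(X_F)\cong \Z$. For a subvariety $Z\subset X_F$ of codimension $2$, we obtain $[Z]=-c_2(\cO_Z)=0$ by \cite[Example 15.3.1]{Ful98}.
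\end{proof}

\begin{prop}
\label{lowdegree}
Set $\Lambda:=\Z/n$ for an integer $n$ prime to $p$.
\begin{enumerate}
\item[\textup{(1)}] The restriction $H^3(X,\Lambda)\to H^3(X_F,\Lambda)$ is surjective.
\item[\textup{(2)}] If $M\geq N_i$ for all $i$, then the restriction $H^3((\SL_M)^m_F,\Lambda)\to H^3(S_F,\Lambda)$ is bijective.
\end{enumerate}
\end{prop}
\begin{proof}
Over an algebraically closed field in which $n$ is invertible, $H^*(\SL_N,\Lambda)$ is the exterior algebra on classes of degrees $3,5,\ldots,2N-1$, and these are compatible with the inclusions $\SL_N\subset \SL_{N+1}$. By the K\"unneth formula, the restriction from $(\SL_M)^m$ to $S$ is geometrically an isomorphism in degrees at most $3$. The Hochschild-Serre spectral sequence then gives (2).

The group $G_{\overline{k}}$ is connected, and it has only constant units and trivial Picard group. Hence $H^1(G_{\overline{k}},\Lambda)=0$. The Leray spectral sequence for $S_{\overline{k}}\to X_{\overline{k}}$ now shows that $H^q(X_{\overline{k}},\Lambda)$ injects into $H^q(S_{\overline{k}},\Lambda)=0$ for $q=1,2$. Since $k$ has cohomological dimension at most $1$, the last term in the Gysin sequence
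\[
H^3(X,\Lambda)\to H^3(X_F,\Lambda)\to H^2(X_k,\Lambda(-1))
\]
vanishes. This proves (1).
\end{proof}

\subsection{The Rost invariant}

For fields $F'$ containing $F$, the Rost invariant is a natural map of pointed sets
\[
\Rost\colon H^1(F',G)\to H^3(F',\Q/\Z(2)).
\]
We need the following known properties.

\begin{thm}
\label{rost}
Suppose that $G$ is of type $G_2$, $F_4$, $E_6$, $E_7$, or $D_4$.
\begin{enumerate}
\item[\textup{(1)}] The values of $\Rost$ are killed by $12$.
\item[\textup{(2)}] Let $\cE$ be a $G$-torsor over a discrete valuation ring containing $F$. Then the Rost invariant of the generic fiber of $\cE$ is unramified, and it specializes to the Rost invariant of the closed fiber.
\item[\textup{(3)}] A $G$-torsor over a field containing $F$ is trivial if its Rost invariant vanishes.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), we refer to \cite[Part II, Appendix B]{GMS03}. Statement (2) is Rost's compatibility theorem \cite[Part I, Theorem 11.7]{GMS03}. As $G$ is quasi-split, (3) is due to Garibaldi \cite[Theorems 0.1, 0.5]{Gar01}, see also \cite{Che03}, and \cite{Gar10} for the trialitarian case.
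\end{proof}

Let $n$ be the largest divisor of $12$ that is prime to $p$. Every unit of $\Z/n$ has square $1$, so we can identify $\mu_n^{\otimes 2}$ with $\Lambda:=\Z/n$ over $\fo$. By the Merkurjev-Suslin theorem, $H^3(F',\Lambda)$ is the $n$-torsion subgroup of $H^3(F',\Q/\Z(2))$. Hence the prime-to-$p$ part $\Rost'$ of the Rost invariant takes values in $H^3(F',\Lambda)$.

\begin{prop}
\label{universal}
For $G$ as in Theorem \ref{rost}, there is a class $r\in H^3(X,\Lambda)$ such that
\[
z^*r=\Rost'(\cP_z)
\]
for every field $F'$ containing $F$ and every $z\in X(F')$.
\end{prop}
\begin{proof}
Let $\cH^q$ be the Zariski sheaf on $X_F$ associated with $H^q(-,\Lambda)$. By Theorem \ref{rost}(2), the value of $\Rost'$ at the generic point of $X_F$ is unramified. Hence it is a global section of $\cH^3$ by \cite{BO74}. The Bloch-Ogus spectral sequence gives an exact sequence
\[
H^3(X_F,\Lambda)\to H^0_{\mathrm{Zar}}(X_F,\cH^3)\to \mathrm{CH}^2(X_F)/n.
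\]
By Propositions \ref{chow} and \ref{lowdegree}(1), this section comes from a class $r\in H^3(X,\Lambda)$.

The desired formula holds at the generic point by construction. For any other point $z$ of $X_F$, choose a regular system of parameters at $z$. It defines a chain of discrete valuation rings leading from the function field of $X_F$ to the residue field of $z$. Both sides of the formula are compatible with specialization along these rings by Theorem \ref{rost}(2). Hence the formula holds for the residue field of $z$, and then for all of its extensions by naturality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp14}
{\sc J.~Alper}, {\em Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom., 1 (2014), pp.~489--531.

\bibitem{AMM22}
{\sc B.~Antieau, A.~Mathew, and M.~Morrow}, {\em The {$K$}-theory of perfectoid rings}.
\newblock ArXiv 2203.06472.

\bibitem{SGA4}
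{\sc M.~Artin, A.~Grothendieck, and J.-L. Verdier}, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem{Bac19}
{\sc T.~Bachmann}, {\em Affine {G}rassmannians in {$\mathbb{A}^1$}-homotopy theory}, Selecta Math. (N.S.), 25 (2019).

\bibitem{Bae78}
{\sc R.~Baeza}, {\em Quadratic forms over semilocal rings}, Lecture Notes in Math. 655, Springer, 1978.

\bibitem{Bal00}
{\sc P.~Balmer}, {\em Triangular {W}itt groups. {I}. {T}he 12-term localization exact sequence}, $K$-Theory, 19 (2000), pp.~311--363.

\bibitem{BKSO}
{\sc A.~J. Berrick, M.~Karoubi, M.~Schlichting, and P.~A. {\O}stv{\ae}r}, {\em The homotopy fixed point theorem and the {Q}uillen-{L}ichtenbaum conjecture in {H}ermitian {$K$}-theory}, Adv. Math., 278 (2015), pp.~34--55.
\newblock Numbering as in ArXiv 1011.4977.

\bibitem{BM21}
{\sc B.~Bhatt and A.~Mathew}, {\em The arc-topology}, Duke Math. J., 170 (2021), pp.~1899--1988.

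\bibitem{BMS18}
{\sc B.~Bhatt, M.~Morrow, and P.~Scholze}, {\em Integral {$p$}-adic {H}odge theory}, Publ. Math. Inst. Hautes \'Etudes Sci., 128 (2018), pp.~219--397.

\bibitem{BS17}
{\sc B.~Bhatt and P.~Scholze}, {\em Projectivity of the {W}itt vector affine {G}rassmannian}, Invent. Math., 209 (2017), pp.~329--423.

\bibitem{BO74}
{\sc S.~Bloch and A.~Ogus}, {\em Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4), 7 (1974), pp.~181--201.

\bibitem{Ces}
{\sc K.~\v{C}esnavi\v{c}ius}, {\em The affine {G}rassmannian as a presheaf quotient}.
\newblock ArXiv 2401.04314.

\bibitem{CS24}
{\sc K.~\v{C}esnavi\v{c}ius and P.~Scholze}, {\em Purity for flat cohomology}, Ann. of Math. (2), 199 (2024), pp.~51--180.

\bibitem{CY}
{\sc K.~\v{C}esnavi\v{c}ius and A.~Youcis}, {\em The analytic topology suffices for the {$B_{\mathrm{dR}}^+$}-{G}rassmannian}.
\newblock ArXiv 2303.11710.

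\bibitem{Che03}
{\sc V.~Chernousov}, {\em The kernel of the {R}ost invariant, {S}erre's conjecture {II} and the {H}asse principle for quasi-split groups {${}^{3,6}D_4,E_6,E_7$}}, Math. Ann., 326 (2003), pp.~297--330.

\bibitem{CTPS}
{\sc J.-L. Colliot-Th\'el\`ene, R.~Parimala, and V.~Suresh}, {\em Patching and local-global principles for homogeneous spaces over function fields of {$p$}-adic curves}, Comment. Math. Helv., 87 (2012), pp.~1011--1033.

\bibitem{SGA3}
{\sc M.~Demazure and A.~Grothendieck}, {\em Sch\'emas en groupes (SGA 3). {III}}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem{Fal03}
{\sc G.~Faltings}, {\em Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc., 5 (2003), pp.~41--68.

\bibitem{FP15}
{\sc R.~Fedorov and I.~Panin}, {\em A proof of the {G}rothendieck-{S}erre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. Inst. Hautes \'Etudes Sci., 122 (2015), pp.~169--193.

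\bibitem{Ful98}
{\sc W.~Fulton}, {\em Intersection theory}, Springer, second~ed., 1998.

\bibitem{Gab92}
{\sc O.~Gabber}, {\em {$K$}-theory of {H}enselian local rings and {H}enselian pairs}, Contemp. Math., 126 (1992), pp.~59--70.

\bibitem{Gab94}
{\sc O.~Gabber}, {\em Affine analog of the proper base change theorem}, Israel J. Math., 87 (1994), pp.~325--335.

\bibitem{GK15}
{\sc O.~Gabber and S.~Kelly}, {\em Points in algebraic geometry}, J. Pure Appl. Algebra, 219 (2015), pp.~4667--4680.

\bibitem{Gar01}
{\sc S.~Garibaldi}, {\em The {R}ost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv., 76 (2001), pp.~684--711.

\bibitem{Gar10}
{\sc S.~Garibaldi}, {\em The {R}ost invariant has zero kernel for quasi-split trialitarian groups}.
\newblock ArXiv 1004.0663.

\bibitem{GMS03}
{\sc S.~Garibaldi, A.~Merkurjev, and J.-P. Serre}, {\em Cohomological invariants in {G}alois cohomology}, University Lecture Series 28, Amer. Math. Soc., 2003.

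\bibitem{Hoo06}
{\sc R.~T. Hoobler}, {\em The {M}erkuriev-{S}uslin theorem for any semi-local ring}, J. Pure Appl. Algebra, 207 (2006), pp.~537--552.

\bibitem{KM21}
{\sc S.~Kelly and M.~Morrow}, {\em {$K$}-theory of valuation rings}, Compos. Math., 157 (2021), pp.~1121--1142.

\bibitem{Pan20}
{\sc I.~Panin}, {\em Proof of the {G}rothendieck-{S}erre conjecture on principal bundles over regular local rings containing a field}, Izv. Math., 84 (2020), pp.~780--795.

\bibitem{Scha85}
{\sc W.~Scharlau}, {\em Quadratic and {H}ermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem{Sch17}
{\sc M.~Schlichting}, {\em Hermitian {$K$}-theory, derived equivalences and {K}aroubi's fundamental theorem}, J. Pure Appl. Algebra, 221 (2017), pp.~1729--1844.

\bibitem{Ser97}
{\sc J.-P. Serre}, {\em Galois cohomology}, Springer, 1997.

\bibitem{Tam18}
{\sc G.~Tamme}, {\em Excision in algebraic {$K$}-theory revisited}, Compos. Math., 154 (2018), pp.~1801--1814.

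\bibitem{Tho87}
{\sc R.~W. Thomason}, {\em Algebraic {$K$}-theory of group scheme actions}, in Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, pp.~539--563.

\bibitem{TT90}
{\sc R.~W. Thomason and T.~Trobaugh}, {\em Higher algebraic {$K$}-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, pp.~247--435.

\bibitem{Voe10a}
{\sc V.~Voevodsky}, {\em Homotopy theory of simplicial sheaves in completely decomposable topologies}, J. Pure Appl. Algebra, 214 (2010), pp.~1384--1398.

\bibitem{Voe10b}
{\sc V.~Voevodsky}, {\em Unstable motivic homotopy categories in {N}isnevich and cdh-topologies}, J. Pure Appl. Algebra, 214 (2010), pp.~1399--1406.

\bibitem{Zhu17}
{\sc X.~Zhu}, {\em Affine {G}rassmannians and the geometric {S}atake in mixed characteristic}, Ann. of Math. (2), 185 (2017), pp.~403--492.

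\end{thebibliography}

\end{document}
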